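# Exact minimax tails in threshold estimation, and the price of not fixing the confidence level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkl and Mohammadi showed that any estimator of the crossing point of two $C^1$ densities errs by more than $Tn^{-1/3}$ with worst-case probability at least $\frac1{11}e^{-CT^3}$, for a non-sharp constant $C$. On every sufficiently small ball of their model, we show that the asymptotic minimax probability is $\bar\Phi(\sqrt{2\kappa T^3})$, with an explicit $\kappa$ and a relative error exponentially small in $T^3$. We also characterize, up to an additive constant, the error quantiles that one estimator can attain simultaneously at all confidence levels of at least $1/2$. In particular, an estimator not tuned to $T$ loses exactly half of the exponent. Finally, we prove a lower bound at the critical scale $n^{-1/3}$ for a generic *fixed* distribution.

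## 1. Setting and known results

We use the model of [MM]. Let $\tilde{\mathcal P}$ be the set of laws $Q$ on $[0,1]\times\{\pm1\}$ with densities $f_Q^\pm=f_Q(\cdot,\pm1)\in C^1[0,1]$. It is complete in the metric
$$d(P,Q)=\|f_P-f_Q\|_\infty+\|f_P'-f_Q'\|_\infty,$$
where the suprema run over both labels. Put $m_Q=f_Q^+-f_Q^-$ and $g_Q=f_Q^++f_Q^-$.

Let $\mathcal P$ consist of those $Q$ for which $m_Q$ has a unique zero $a(Q)$, with $a(Q)\in(0,1)$ and $m_Q'(a(Q))>0$. These conditions force $f_Q^\pm(a(Q))>0$. The set $\mathcal P$ is open in $\tilde{\mathcal P}$, hence a Baire space, and $a$ is continuous [MM, §4].

We estimate $a(Q)$ from an i.i.d. sample $(X_i,Y_i)_{i\le n}$. Write
$$e_n(\hat a,Q,T)=Q^n\big[n^{1/3}|\hat a_n-a(Q)|>T\big],\qquad R_n(\mathcal U,T)=\inf_{\hat a_n}\sup_{Q\in\mathcal U}e_n(\hat a,Q,T).$$
The standard normal density and upper tail are $\phi$ and $\bar\Phi$.

To our knowledge, the best previous results for this model are Theorems 1.1–1.3 of [MM]. Here $\mathcal U\subset\mathcal P$ is any nonempty open set.

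* **(MM1)** For some $c_1(\mathcal U)>0$ and all $\delta\in(0,1/4]$, one has $\liminf_nR_n(\mathcal U,c_1|\log 11\delta|^{1/3})\ge\delta$. No matching upper bound is given.
* **(MM2)** If $\beta_nn^{-1/3}\to\infty$, every estimator sequence satisfies $\sup_{Q\in\mathcal U}\limsup_nQ^n[\beta_n|\hat a_n-a(Q)|>1]\ge1/4$.
* **(MM3)** There is a family of estimator sequences $\hat a_L$ such that, for each $T>0$, $\limsup_ne_n(\hat a_L,Q,T)\to0$ as $L\to\infty$, locally uniformly in $Q$.

More general theory determines minimax quantiles up to constant factors in many problems [DL, JN, MVS]. Finer results exist for linear functionals in Gaussian models [D, AK]. Efficiency on the logarithmic large-deviation scale is studied in [KL] for a regression function at a point, and in general in [PS]. The difference between level-dependent and level-independent estimators is studied in [DLLO] for heavy-tailed means, and fixed-parameter superefficiency in [BLZ]. These works do not give the exact tail or the trade-off between levels obtained below.

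## 2. New results

Let $P\in\mathcal P$ and $\mathcal B=\{Q\in\tilde{\mathcal P}:d(P,Q)<r\}$. Call $\mathcal B$ *admissible* if the compact set $I=\{x:|m_P(x)|\le2r\}$ lies in $(0,1)$, and $m_P'>2r$ and $g_P>2r$ on $I$. Every sufficiently small ball around any $P\in\mathcal P$ is admissible.

If $Q$ lies in an admissible ball, then $m_Q(0)<0<m_Q(1)$, and all zeros of $m_Q$ lie in $I$, where $m_Q'>0$. Hence $\mathcal B\subset\mathcal P$. For $Q\in\mathcal B$ define
$$b_Q=r-\|f_Q-f_P\|_\infty,\qquad \ell_Q=m_P'(a(Q))-2b_Q,\qquad s_Q=g_Q(a(Q)),$$
$$\kappa_Q=\frac{\ell_Q^2}{s_Q}\Big(1+\frac{\ell_Q}{6b_Q}\Big),\qquad \kappa=\inf_{Q\in\mathcal B}\kappa_Q .$$
Both $\ell_Q$ and $s_Q$ are bounded away from $0$ and $\infty$, so $0<\kappa<\infty$. Also put
$$w_0=\frac{\min_Im_P'-2r}{2r}>0,\qquad \alpha=\frac{3+2w_0}{3+w_0}>1 .$$

**Theorem 1 (exact minimax tail).** *Let $\mathcal B$ be admissible and $T>0$. Put $z=\sqrt{2\kappa T^3}$ and $y=\sqrt{w_0}\,z$. Then*
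$$\bar\Phi(z)\le\liminf_nR_n(\mathcal B,T)\le\limsup_nR_n(\mathcal B,T)\le\big[\bar\Phi(z)+\bar\Phi(\alpha z)\big]\Big(1+\frac{\phi(y)}y\Big).$$
*In particular, for some $c>0$, as $T\to\infty$ both limits equal*
$$\big(1+O(e^{-cT^3})\big)\,\bar\Phi\big(\sqrt{2\kappa T^3}\big)\ \sim\ \frac{e^{-\kappa T^3}}{2\sqrt{\pi\kappa T^3}} .$$

This implies (MM1), since every nonempty open set contains an admissible ball and $|\log11\delta|/\bar\Phi^{-1}(\delta)^2$ is bounded on $(0,1/4]$. The two bounds are close already at moderate levels. For $w_0=3$ and $z=3$ their ratio is below $1.003$.

The constant has a closed form when $m_P'$ is Lipschitz near $a(P)$ and $r$ is small. With $\tau=m_P'(a(P))$ and $s=g_P(a(P))$,
$$\kappa=\frac{(\tau-2r)^2(\tau+4r)}{6sr}.\tag{1}$$
For every $P\in\mathcal P$ one has $\kappa\sim\tau^3/(6sr)$ as $r\to0$. Both facts are proved in Section 8.

The estimator in Theorem 1 depends on $T$. To describe what a single sequence $\hat a=(\hat a_n)$ can do, define
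$$p_{\hat a}(T)=\limsup_n\sup_{Q\in\mathcal B}e_n(\hat a,Q,T),\qquad \rho_{\hat a}(x)=\inf\{T>0:p_{\hat a}(T)\le\bar\Phi(x)\}\quad(x\ge0),$$
with $\inf\emptyset=\infty$. Thus $\rho_{\hat a}(x)$ is the asymptotic worst-case error radius at failure probability $\bar\Phi(x)$. Let $\omega(x)=(x^2/\kappa)^{1/3}$, an increasing subadditive function.

**Theorem 2 (all attainable quantile profiles).** *Let $\mathcal B$ be admissible.*

*(i) For every $\hat a$, the function $\rho=\rho_{\hat a}$ satisfies*
$$\rho(x)+\rho(x')\ge\omega(x+x')\qquad\text{for all }x,x'\ge0.\tag{2}$$

*(ii) There is a constant $C(\mathcal B)$ such that, for every nondecreasing $\rho:[0,\infty)\to[0,\infty]$ satisfying (2), some sequence $\hat a$ has $\rho_{\hat a}(x)\le\rho(x)+C(\mathcal B)$ for all $x\ge0$.*

**Corollary (the exact price).**
$$\lim_{T\to\infty}\ \inf_{\hat a}\ \frac{\log p_{\hat a}(T)}{T^3}=-\kappa,\qquad\text{whereas}\qquad \min_{\hat a}\ \limsup_{T\to\infty}\ \frac{\log p_{\hat a}(T)}{T^3}=-\frac\kappa2 .$$
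*The second identity also holds with $\liminf$.*

*Proof.* The first identity follows from Theorem 1. The function $\rho=\omega$ satisfies (2). So one sequence has $p_{\hat a}(T)\le\bar\Phi(\sqrt{\kappa(T-C)^3})$ for some $C$ and all $T\ge C$.

Conversely, if $\rho_{\hat a}(0)=\infty$, then $p_{\hat a}>1/2$ everywhere. Otherwise (2) with $x'=0$ gives $p_{\hat a}(T)\ge\bar\Phi(\sqrt{\kappa(T+\rho_{\hat a}(0))^3})$. ∎

In terms of radii, not fixing the confidence level costs exactly a factor $2^{1/3}$ at high confidence.

The last theorem concerns a fixed distribution. A set is *residual* if it contains a countable intersection of dense open sets. A residual set meets every nonempty open $\mathcal U\subset\mathcal P$.

**Theorem 3 (fixed distributions).**

*(a) For every $\hat a$ there is a residual set of $Q\in\mathcal P$ such that, for some $C_Q<\infty$,*
$$\limsup_ne_n(\hat a,Q,T)\ge e^{-C_Q(1+T^3)}\qquad\text{for all }T>0 .$$

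*(b) If $\beta_n>0$ and $\limsup_n\beta_nn^{-1/3}=\infty$, then for every $\hat a$ there is a residual set of $Q$ with*
$$\limsup_nQ^n[\beta_n|\hat a_n-a(Q)|>1]=1 .$$

*(c) For every $\delta>0$ there is one sequence $\hat a$ with $\limsup_ne_n(\hat a,Q,T)\le\delta$ for all $Q\in\mathcal P$ and all $T>0$.*

Part (a) gives the $|\log\delta|^{1/3}$ bound of (MM1), for small $\delta$, at a single generic distribution. So a pointwise lower bound survives at the critical scale, despite (MM3). In particular, no estimator has error $o_Q(n^{-1/3})$ at every point of a nonempty open set. Part (b) raises the $1/4$ of (MM2) to $1$. Part (c) makes (MM3) uniform in $T$ and over all of $\mathcal P$; by (a), it fails for $\delta=0$.

We do not determine the exact limit of $R_n(\mathcal B,T)$ at a fixed $T$. On open sets other than balls we claim only the lower bounds inherited from the balls they contain.

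**Origin of the methods.** The use of a hardest pair follows [DL, D]. Turning a shifted family of tests into a root estimator goes back to Huber [H]. Theorem 2(ii) combines an additive multiscale penalty, as in [DS], with McShane's extension argument [M]. In Theorem 3, Baire category is used as in [MM], the change of measure is in the spirit of [BL], and part (c) uses Lepski's method [L].

## 3. The hardest pair and the lower bounds

For $T,w>0$ define the trapezoid
$$K(x)=K_{T,w}(x)=\min\Big\{1,\frac{(T(1+w)-|x|)_+}{wT}\Big\}.$$
Direct integration gives
$$\int K=T(2+w),\quad\|K\|_2^2=2T\Big(1+\frac w3\Big),\quad\|K'\|_2^2=\frac2{wT},\quad\|K'\|_1=2.\tag{3}$$
Given $\ell>0$, put $L=\ell(1+2/w)$ and
$$\mu_0(x)=\begin{cases}\ell(x+T),&x\ge-T,\\ L(x+T),&x<-T,\end{cases}\qquad \mu_1(x)=-\mu_0(-x).$$
These functions vanish at $-T$ and $T$ respectively. They satisfy
$$\mu_0-\mu_1=2\ell TK\ \text{ on }\operatorname{supp}K,\qquad \int K\mu_0=-\int K\mu_1=\ell T\|K\|_2^2.\tag{4}$$
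The second identity follows from the first because $K$ is even.

**Lemma 4.** *Let $u>0$ and $\Delta>\sqrt{\kappa u^3}$. For large $n$ there are $Q_{n,0},Q_{n,1}\in\mathcal B$ with $n^{1/3}(a(Q_{n,1})-a(Q_{n,0}))>u$ such that, under $Q_{n,0}^n$,*
$$\log\frac{dQ_{n,1}^n}{dQ_{n,0}^n}\Rightarrow N(-\Delta_*^2/2,\ \Delta_*^2)\qquad\text{for some }\Delta_*\in(0,\Delta).$$

*Proof. Step 1: flattening.* Choose $Q\in\mathcal B$ with $\kappa_Qu^3<\Delta^2$. Since $\kappa_Q$ is continuous in $Q$, we may mix in a little of the uniform law and assume $f_Q>0$. Write $a=a(Q)$ and $h^\pm=f_Q^\pm-f_P^\pm$.

Let $\psi_\varepsilon$ be continuous with values in $[0,1]$, equal to $0$ for $|x-a|\le\varepsilon$ and to $1$ for $|x-a|\ge2\varepsilon$. Replace $h^\pm$ by
$$h^\pm(a)+c_\varepsilon+\int_a^x\psi_\varepsilon\,(h^\pm)',$$
where the common constant $c_\varepsilon=O(\varepsilon)$ restores total mass one. This changes $h$ by $O(\varepsilon)$ uniformly, does not increase $\|h'\|_\infty$, and keeps the crossing at $a$.

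For small $\varepsilon$ the new law is in $\mathcal B$, has positive density, and still satisfies $\kappa_Qu^3<\Delta^2$. So we may assume that $h^\pm$ are constant near $a$.

*Step 2: local shapes.* Write $b,\ell,s$ for $b_Q,\ell_Q,s_Q$. Put $\tau=m_Q'(a)=\ell+2b$ and $w=\ell/(2b)$, so that $L=\ell+4b$. Choose $T>u/2$ with $8\kappa_QT^3<\Delta^2$.

On $\operatorname{supp}K$ let $v_i(x)=\mu_i(x)-\tau x$. These two functions have slopes $\pm2b$ and agree at both endpoints. Extend them identically outside $\operatorname{supp}K$ to compactly supported $2b$-Lipschitz functions. By (3) and (4),
$$\|v_0-v_1\|_2^2/s=8\kappa_QT^3.$$
The functions $\tau x+v_i(x)$ have slope at least $\ell$, and their zeros are $-T$ and $T$.

Multiply both $v_i$ by a number slightly below $1$ and mollify slightly. We obtain $v_i\in C_c^1$ with $\|v_i'\|_\infty<2b$ and $0<\Delta_*^2:=\|v_0-v_1\|_2^2/s<\Delta^2$. The zeros $\theta_i$ of $\tau x+v_i(x)$ still satisfy $\theta_1-\theta_0>u$.

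*Step 3: embedding.* Set
$$f^\pm_{Q_{n,i}}(x)=f_Q^\pm(x)\pm\tfrac12n^{-1/3}v_i\big(n^{1/3}(x-a)\big).$$
For large $n$ these are probability densities, and the perturbation is supported where $h'=0$. Since $\|h'\|_\infty<b$,
$$d(Q_{n,i},P)\le r-b+O(n^{-1/3})+\max\{\|h'\|_\infty,\|v_i'\|_\infty/2\}<r$$
for large $n$. Also $n^{1/3}m_{Q_{n,i}}(a+xn^{-1/3})\to\tau x+v_i(x)$, so $n^{1/3}(a(Q_{n,i})-a)\to\theta_i$.

Under $Q_{n,0}$, the variable $D_n=dQ_{n,1}/dQ_{n,0}-1$ is centred and uniformly $O(n^{-1/3})$. Since $f_Q^\pm(a)=s/2$,
$$nED_n^2\to2\cdot\frac{\|v_0-v_1\|_2^2/4}{s/2}=\Delta_*^2 .$$
The expansion $\log(1+D)=D-D^2/2+O(|D|^3)$, Lindeberg's theorem and the law of large numbers finish the proof. ∎

By the Neyman–Pearson lemma, for any events $E_n$ and any real $x$, the pair in Lemma 4 satisfies
$$\liminf_n\big[Q_{n,0}^n(E_n)+Q_{n,1}^n(E_n^c)\big]\ge2\bar\Phi(\Delta/2),\tag{5}$$
$$\limsup_nQ_{n,0}^n(E_n)\le\bar\Phi(x)\ \Longrightarrow\ \liminf_nQ_{n,1}^n(E_n^c)\ge\bar\Phi(\Delta-x).\tag{6}$$
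Given $T_0,T_1>0$, take $u=T_0+T_1$ and $E_n=\{n^{1/3}|\hat a_n-a(Q_{n,0})|>T_0\}$. On $E_n^c$ we have $n^{1/3}|\hat a_n-a(Q_{n,1})|>T_1$.

**Proof of the lower bound in Theorem 1.** Use (5) with $T_0=T_1=T$, and let $\Delta\downarrow\sqrt{8\kappa T^3}=2z$. ∎

**Proof of Theorem 2(i).** We may assume both radii are finite. Take $T_0>\rho_{\hat a}(x)$ and $T_1>\rho_{\hat a}(x')$. Then (6) gives $\bar\Phi(x')\ge\bar\Phi(\Delta-x)$, that is, $x+x'\le\Delta$. Letting $\Delta\downarrow\sqrt{\kappa u^3}$ gives $\omega(x+x')\le T_0+T_1$. ∎

## 4. A Gaussian limit along arbitrary sequences in the ball

Constants in Sections 4–6 depend only on $\mathcal B$. Let
$$H_n(x)=\frac1n\sum_iY_i1\{X_i\le x\},\qquad H_Q(x)=\int_0^xm_Q,\qquad G_n=H_n-H_Q .$$
For every $Q\in\mathcal B$ and every interval $J\subset[0,1]$ of length $h$,
$$E\sup_{x,x'\in J}|G_n(x)-G_n(x')|^4\le C(h^2n^{-2}+hn^{-3}).\tag{7}$$
To see this, symmetrize and condition on the data. The supremum is then at most $2/n$ times the maximal modulus of a simple random walk with $N=\#\{i:X_i\in J\}$ steps. Doob's inequality bounds the fourth moment of that maximum by $CN^2$, and $EN^2\le C(n^2h^2+nh)$.

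**A pilot estimator.** Let $\tilde a_n$ be the smallest minimizer of $H_n$ on $[0,1]$; this is an empirical risk minimizer. The usual peeling argument gives
$$\sup_{Q\in\mathcal B}e_n(\tilde a,Q,A)\le CA^{-6}\qquad(A\ge1).\tag{8}$$
Here are the details. By compactness there is $\eta>0$ with $m_P'\ge2r+\eta$ wherever $|m_P|\le2r+\eta$. Thus $m_Q'\ge\eta$ wherever $|m_Q|\le\eta$. It follows that $|m_Q(x)|\ge\eta|x-a(Q)|$ on $[0,1]$, and so
$$H_Q(x)-H_Q(a(Q))\ge\eta(x-a(Q))^2/2.$$
If $h/2<|\tilde a_n-a(Q)|\le h$, then $G_n$ oscillates by at least $\eta h^2/8$ within distance $h$ of $a(Q)$. For $h\ge1/n$, (7) bounds the probability of this by $C(nh^3)^{-2}$. Summing over $h=2^jAn^{-1/3}$, $j\ge1$, proves (8).

**Nuisance parameters.** Choose $w_1\ge w_0$ so large that $\ell_Q^2(1+w_1/3)/s_Q\ge\kappa$ on $\mathcal B$. Put
$$w_Q=\min\Big\{\frac{\ell_Q}{2b_Q},w_1\Big\}=\frac{\ell_Q}{\max\{2b_Q,\ell_Q/w_1\}}.$$
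Then
$$w_0\le w_Q\le w_1,\qquad 4b_Q\le2\ell_Q/w_Q,\qquad \ell_Q^2(1+w_Q/3)/s_Q\ge\kappa.\tag{9}$$

Let $\hat f^\pm$ be histograms with $k=\lceil n^{1/4}\rceil$ equal bins. Uniformly on $\mathcal B$, the bias is $O(1/k)$ and each bin has variance $O(k/n)$. Hence $E\|\hat f-f_Q\|_\infty^2\le C(k^{-2}+k^2/n)\to0$.

Substitute $(\hat f,\tilde a_n)$ for $(f_Q,a(Q))$ in the formulas for $w_Q$ and $s_Q$, using any default value if a formula is undefined. Clip the first result to $[w_0,w_1]$ and the second to $[\inf s_Q,\sup s_Q]$. By (8) and uniform continuity, the resulting $\hat w$ and $\hat s$ are consistent for $w_Q$ and $s_Q$, uniformly on $\mathcal B$.

**The statistic.** For $\theta\in\mathbb R$ and $T>0$ define
$$Z_n(\theta,T)=\frac{n^{-1/3}}{\sqrt{\hat s}\,\|K_{T,\hat w}\|_2}\sum_iY_i\,K_{T,\hat w}\big(n^{1/3}(X_i-\theta)\big).$$

**Lemma 5.** *Let $Q_n\in\mathcal B$ and $a_n=a(Q_n)$. Every subsequence has a further subsequence along which, under $Q_n^n$,*
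$$Z_n(a_n+tn^{-1/3},T)\Rightarrow Z(t,T)=M(t,T)+\xi(t,T)$$
*in the topology of locally uniform convergence on $\mathbb R\times(0,\infty)$. Here*
$$\xi(t,T)=\|K_{T,w}\|_2^{-1}\int K_{T,w}(x-t)\,dW(x)$$
*for some $w\in[w_0,w_1]$ and a two-sided Brownian motion $W$. The function $M$ is deterministic and $C^1$ in $t$. With $z(T)=\sqrt{2\kappa T^3}$, it satisfies*
$$M(T,T)\ge z(T),\qquad M(-T,T)\le-z(T),\qquad \partial_tM(t,T)\ge\frac{(1+\alpha)z(T)}{2T}.\tag{10}$$

*Proof.* Pass to a subsequence on which $(\ell_{Q_n},w_{Q_n},s_{Q_n})\to(\ell,w,s)$. We have $|m_{Q_n}'-m_P'|\le2b_{Q_n}$, and $m_P'$ is uniformly continuous. So on compact sets the derivative of $x\mapsto n^{1/3}m_{Q_n}(a_n+xn^{-1/3})$ lies in
$$[\ell_{Q_n}-o(1),\ \ell_{Q_n}+4b_{Q_n}+o(1)].$$
By Arzelà–Ascoli and (9), along a further subsequence these functions converge locally uniformly to a Lipschitz function $\mu$. It satisfies $\mu(0)=0$ and $\ell\le\mu'\le L=\ell(1+2/w)$ almost everywhere.

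Let $V_n(x)=n^{2/3}\big(H_n(a_n+xn^{-1/3})-H_n(a_n)\big)$. Its mean converges locally uniformly to $\int_0^x\mu$, and its covariance converges to that of $\sqrt sW$. Its summands are bounded by $n^{-1/3}$, so the finite-dimensional distributions converge.

By (7), the oscillation of $V_n-EV_n$ on an interval of length $h$ has fourth moment at most $C(h^2+hn^{-2/3})$. A union bound over $O(1/h)$ intervals gives asymptotic equicontinuity on compact sets. Thus $V_n\Rightarrow\int_0^{\cdot}\mu+\sqrt sW$ locally uniformly.

Integration by parts gives
$$Z_n(a_n+tn^{-1/3},T)=-\frac{\int K_{T,\hat w}'(x-t)V_n(x)\,dx}{\sqrt{\hat s}\,\|K_{T,\hat w}\|_2}.$$
This is a continuous function of $(\hat w,\hat s,V_n)$. Slutsky's lemma and the continuous mapping theorem give the stated limit, with $K=K_{T,w}$ and
$$M(t,T)=\frac{\int K(x)\mu(x+t)\,dx}{\sqrt s\,\|K\|_2}.$$

The slope bounds give $\mu(x+T)\ge\mu_0(x)$ and $\mu(x-T)\le\mu_1(x)$. By (4), (3) and (9),
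$$\pm M(\pm T,T)\ge\ell T\|K\|_2/\sqrt s\ge z(T).$$
Finally,
$$\partial_tM\ge\frac{\ell\int K}{\sqrt s\,\|K\|_2}\ge\frac{z(T)}T\cdot\frac{\int K}{\|K\|_2^2},\qquad \frac{2\int K}{\|K\|_2^2}=1+\frac{3+2w}{3+w}\ge1+\alpha .\qquad∎$$

To bound a quantity of the form $\limsup_n\sup_{Q\in\mathcal B}$, it suffices to bound it along the subsequences given by Lemma 5.

## 5. Proof of the upper bound in Theorem 1

Fix $T$. Let $\hat a_n$ be the zero of $\theta\mapsto Z_n(\theta,T)$ nearest to $\tilde a_n$, taking the smaller one in a tie. This function is continuous and compactly supported, so $\hat a_n$ exists.

Work along a subsequence from Lemma 5, in the coordinate $t=n^{1/3}(\theta-a_n)$, and drop the argument $T$. Let $A\ge\max(T,1)$. Suppose that the pilot lies in $[-A,A]$, and that the statistic is positive on $[T,3A]$ and negative on $[-3A,-T]$. Then there is a zero in $(-T,T)$. The zero nearest to the pilot therefore lies in $(-3A,3A)$, and hence in $(-T,T)$. By (8) and the portmanteau theorem,
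$$\limsup_ne_n(\hat a,Q_n,T)\le CA^{-6}+\Pr\Big[\min_{[T,3A]}Z\le0\Big]+\Pr\Big[\max_{[-3A,-T]}Z\ge0\Big].\tag{11}$$

We bound these probabilities by a Rice-type crossing argument. Since $K'$ is a step function, $\xi$ has $C^1$ paths, with
$$\xi'(t)=-\|K\|_2^{-1}\int K'(x-t)\,dW(x).$$
Because $\int KK'=0$, the variables $Z(t)$ and $Z'(t)$ are independent for each $t$. By (3), $Z'(t)$ has standard deviation $\sigma=\big(T\sqrt{w(1+w/3)}\big)^{-1}$. So (10) gives $M'(t)/\sigma\ge y$, and the negative part of $Z'(t)$ satisfies
$$E\,(Z'(t))_-\le\sigma\,\phi\big(M'(t)/\sigma\big)\le\lambda M'(t),\qquad \lambda:=\phi(y)/y .$$

Let $\psi$ be $C^1$ and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\varepsilon,\infty)$. Pathwise,
$$1\Big\{\min_{[T,3A]}Z\le0\Big\}\le\max_{[T,3A]}\psi(Z)\le\psi(Z(T))+\int_T^{3A}|\psi'(Z(t))|\,(Z'(t))_-\,dt .$$
Since $Z(t)\sim N(M(t),1)$, we have $\frac d{dt}E\psi(Z(t))=-M'(t)\,E|\psi'(Z(t))|$. By independence, the expectation of the integral is at most
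$$-\lambda\int_T^{3A}\frac d{dt}E\psi(Z(t))\,dt\le\lambda\,E\psi(Z(T)).$$
Letting $\varepsilon\downarrow0$ bounds the first probability in (11) by $(1+\lambda)\bar\Phi(u)$, where $u=M(T)$. By symmetry, the second is at most $(1+\lambda)\bar\Phi(v)$, where $v=-M(-T)$.

By (10), $u,v\ge z$ and $u+v\ge(1+\alpha)z$. Since $\bar\Phi$ is convex and decreasing on $[0,\infty)$,
$$\bar\Phi(u)+\bar\Phi(v)\le\bar\Phi(z)+\bar\Phi(u+v-z)\le\bar\Phi(z)+\bar\Phi(\alpha z).$$
Letting $A\to\infty$ in (11) completes the proof. ∎

## 6. Proof of Theorem 2(ii)

We give each candidate $\theta$ a score measuring the evidence against it. The score of the true threshold will have a standard Gaussian tail, and two distant candidates cannot both have low scores.

For $A\ge1$ put
$$F_{n,A}(\theta)=\max_{1\le T\le A}\ \max_\pm\Big\{z(T)\mp Z_n(\theta\pm Tn^{-1/3},T)-\log T\Big\}.$$

**Step 1: the score of the true threshold.** Along a subsequence from Lemma 5, $F_{n,A}(a_n)$ converges in law. By (10), the limit is at most
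$$F_w=\sup_{T\ge1}\max_\pm\{\mp\xi(\pm T,T)-\log T\}.$$
Integration by parts and (3) give
$$|\xi(\pm T,T)|\le2T^{-1/2}\sup_{|x|\le(2+w_1)T}|W(x)|.$$
The right side does not depend on $w$. It is almost surely $o(\log T)$, by the law of the iterated logarithm. So there is $c\ge0$ with $\Pr[F_w\le c]\ge1/2$ for all $w\in[w_0,w_1]$.

We use the following form of the Gaussian isoperimetric inequality [B]. If $F$ is a supremum of countably many jointly Gaussian variables with variances at most $1$, and $\Pr[F\le c]\ge1/2$, then $\Pr[F>c+x]\le\bar\Phi(x)$ for all $x\ge0$. It applies to $F_w$ by path continuity. The portmanteau theorem now gives, for every fixed $A$ and $x\ge0$,
$$\limsup_n\sup_{Q\in\mathcal B}Q^n\big[F_{n,A}(a(Q))\ge c+1+x\big]\le\bar\Phi(x).$$

By a diagonal argument, choose $A_n\to\infty$ so slowly that this still holds with $A=A_n$ for all rational $x\ge0$. By monotonicity and the continuity of $\bar\Phi$, it then holds for all $x\ge0$. The score $\Gamma(\theta)=(F_{n,A_n}(\theta)-c-1)_+$ therefore satisfies
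$$\limsup_n\sup_{Q\in\mathcal B}Q^n[\Gamma(a(Q))>x]\le\bar\Phi(x)\qquad(x\ge0).\tag{12}$$

**Step 2: a deterministic inequality.** Let $\Theta_n=\{\theta:|\theta-\tilde a_n|\le A_nn^{-1/3}\}$. Put $c'=(2\kappa)^{-1/2}$ and $C=1+c'+\omega(2c+2)$. We claim that for all $\theta,\theta'\in\Theta_n$,
$$n^{1/3}|\theta-\theta'|\le\omega\big(\Gamma(\theta)+\Gamma(\theta')\big)+2C.\tag{13}$$

Write $\theta'-\theta=2Tn^{-1/3}$ with $0\le T\le A_n$. The claim is trivial if $T\le\max(1,c')$. Otherwise, $Z_n((\theta+\theta')/2,T)$ enters $F_{n,A_n}(\theta)$ and $F_{n,A_n}(\theta')$ with opposite signs. Adding these two terms gives
$$\Gamma(\theta)+\Gamma(\theta')+2c+2\ge2z(T)-2\log T\ge2z(T-c').$$
The last step uses $z(T)-z(T-c')\ge\sqrt{2\kappa}\,c'\sqrt T=\sqrt T\ge\log T$. Now apply $\omega$, using subadditivity and the identity $\omega(2z(T-c'))=2(T-c')$. This proves (13).

**Step 3: the estimator.** Replace $\rho$ on $(0,\infty)$ by its left-continuous version. This preserves (2) and does not increase $\rho$. Put $\varrho(\theta)=n^{-1/3}(\rho(\Gamma(\theta))+C)$ and
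$$\hat a_n=\inf_{\theta\in\Theta_n}\{\theta+\varrho(\theta)\},$$
with $\hat a_n=\tilde a_n$ if the infimum is infinite. This is measurable, because $\Theta_n$ is compact, $\Gamma$ is continuous, and $\rho$ is an increasing limit of continuous functions.

By (2) and (13), $\theta'+\varrho(\theta')\ge\theta-\varrho(\theta)$ for all $\theta,\theta'\in\Theta_n$. Hence $|\hat a_n-\theta|\le\varrho(\theta)$ for every $\theta\in\Theta_n$.

By (8), $a(Q)\in\Theta_n$ with probability tending to one, uniformly on $\mathcal B$. If also $\Gamma(a(Q))\le x$, then $n^{1/3}|\hat a_n-a(Q)|\le\rho(x)+C$. So (12) gives $p_{\hat a}(\rho(x)+C)\le\bar\Phi(x)$ whenever $\rho(x)<\infty$. The constant $C$ does not depend on $\rho$. ∎

## 7. Proof of Theorem 3

We need two facts. First, for fixed $n$ and $t$, the map $Q\mapsto Q^n[|\hat a_n-a(Q)|>t]$ is lower semicontinuous. This follows from Fatou's lemma, the continuity of $a$, and the continuity of $Q\mapsto Q^n$ in total variation.

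The second fact is a variant of [MM, Lemma 4.1].

**Lemma 6.** *Let $\mathcal N\subset\mathcal P$ be a neighbourhood of $Q$. There is $C$ such that, for all small $u>0$, some $Q_u\in\mathcal N$ satisfies $a(Q_u)=a(Q)+u$ and $E_{Q^n}(dQ_u^n/dQ^n)^2\le e^{Cnu^3}$ for all $n$.*

*Proof.* Fix $\psi\in C_c^1$ with $\psi(0)=1$, write $a=a(Q)$, and set
$$f_{Q_u}^\pm(x)=f_Q^\pm(x)\mp\tfrac12m_Q(a+u)\,\psi\Big(\frac{x-a-u}{Bu}\Big).$$
Since $m_Q(a+u)=O(u)$, we have $d(Q_u,Q)=O(u+1/B)$. Fix $B$ large. For small $u$, $Q_u$ is then a law in $\mathcal N$, and $m_{Q_u}(a+u)=0$. As $f_Q^\pm(a)>0$, we also have $E_Q(dQ_u/dQ)^2\le1+Cu^3$. ∎

**Proof of (a).** The sets
$$\mathcal F_k=\{Q:e_n(\hat a,Q,k)\le1-1/k\text{ for all }n\ge k\},\qquad k\in\mathbb N,$$
are closed, so their boundaries are nowhere dense. Let $Q$ lie in the residual set $\mathcal P\setminus\bigcup_k\partial\mathcal F_k$. If $Q$ lies in no $\mathcal F_k$, then $\limsup_ne_n(\hat a,Q,T)=1$ for every $T$.

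Otherwise some $\mathcal F_k$ is a neighbourhood of $Q$. Apply Lemma 6 with $\mathcal N=\mathcal F_k$ and $u=(T+k+1)n^{-1/3}$, for large $n$. On the event $E_n=\{n^{1/3}|\hat a_n-a(Q_u)|\le k\}$ we have $n^{1/3}|\hat a_n-a(Q)|>T$. By Cauchy–Schwarz,
$$k^{-2}\le Q_u^n(E_n)^2\le Q^n(E_n)\,e^{C(T+k+1)^3}.$$
Neither $k$ nor $C$ depends on $T$, so (a) follows. ∎

**Proof of (b).** The sets
$$\mathcal G_k=\{Q:Q^n[\beta_n|\hat a_n-a(Q)|>1]>1-2/k\text{ for some }n\ge k\}$$
are open. It suffices to show that they are dense.

Fix $Q$ and a neighbourhood $\mathcal N$ of $Q$. Let $n\to\infty$ along a subsequence with $\beta_nn^{-1/3}\to\infty$. Apply Lemma 6 with $u_j=3j/\beta_n$ for $1\le j\le k$. The $k$ events $E_j=\{\beta_n|\hat a_n-a(Q_{u_j})|\le1\}$ are disjoint, so one of them has $Q^n(E_j)\le1/k$.

Since $nu_k^3\to0$, all the total variation distances between $Q_{u_j}^n$ and $Q^n$ tend to zero. For large $n$ this gives $Q_{u_j}^n(E_j)<2/k$, so $Q_{u_j}\in\mathcal G_k\cap\mathcal N$. ∎

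**Proof of (c).** Split the sample into two blocks of size $n'=\lfloor n/2\rfloor$. From the first block compute the pilot $\tilde a$, the histogram value $\hat s=\hat f^+(\tilde a)+\hat f^-(\tilde a)$, and
$$\hat\tau=h^{-2}\big(H_{n'}(\tilde a+h)-2H_{n'}(\tilde a)+H_{n'}(\tilde a-h)\big),\qquad h=n^{-1/5}.$$
Replace $\hat s$ or $\hat\tau$ by $1$ if it is not positive. None of these definitions refers to a ball.

Fix $Q\in\mathcal P$ and write $a=a(Q)$, $s=g_Q(a)$, $\tau=m_Q'(a)$. Since $Q$ lies in an admissible ball, Section 4 gives $\tilde a-a=O_Q(n^{-1/3})$ and $\hat s\to s$ in probability. Also $\hat\tau\to\tau$ in probability, because $H_Q\in C^2$ and $\|G_{n'}\|_\infty=O_Q(n^{-1/2})$ by (7).

For $k\ge1$ let $h_k=k^4n^{-1/3}$. Summing over the second block, put
$$\hat a_{n,k}=\tilde a-\frac1{2n'h_k\hat\tau}\sum_iY_i\,1\{|X_i-\tilde a|\le h_k\}.$$
Fix $k$ and condition on the first block. Since $m_Q(x)=\tau(x-a)+o(|x-a|)$, the conditional mean of $\hat a_{n,k}$ is $a+o_Q(n^{-1/3})$. Its conditional variance is at most $(s/\tau^2+o_Q(1))\,k^{-4}n^{-2/3}$.

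Let $J_k$ be the closed interval with centre $\hat a_{n,k}$ and half-length $\sqrt{2\hat s/\delta}\,(\hat\tau k)^{-1}n^{-1/3}$. Chebyshev's inequality gives
$$\limsup_nQ^n[a\notin J_k]\le\frac\delta{2k^2}.$$
Let $\hat k\le n$ be maximal with $J_1\cap\dots\cap J_{\hat k}\ne\emptyset$, and let $\hat a_n$ be the midpoint of this intersection.

Fix $k_0$. Outside an event of limiting upper probability at most $\sum_k\delta/(2k^2)<\delta$, all of $J_1,\dots,J_{k_0}$ contain $a$. Then $\hat k\ge k_0$, so both $a$ and $\hat a_n$ lie in $J_{k_0}$. Given $T>0$, choose $k_0>2\sqrt{2s/\delta}/(\tau T)$. The length of $J_{k_0}$ is then below $Tn^{-1/3}$ with probability tending to one. ∎

## 8. Evaluation of the constant

Let $\tau=m_P'(a(P))$ and $s=g_P(a(P))$. With $\tau_Q=m_P'(a(Q))$,
$$\kappa_Q=\frac{q(\tau_Q,b_Q,s_Q)}{b_Q},\qquad q(x,b,v)=\frac{(x-2b)^2(x+4b)}{6v}.$$
Put $\varepsilon=\|f_Q-f_P\|_\infty=r-b_Q$. Then $|m_P(a(Q))|\le2\varepsilon$. Hence $|a(Q)-a(P)|$ and $|s_Q-s|$ are at most $C\varepsilon$, with $C$ independent of $r$.

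As $r\to0$, it follows that $q(\tau_Q,b_Q,s_Q)\to\tau^3/(6s)$ uniformly on $\mathcal B$. Since $b_Q\le r=b_P$, we get $\kappa\sim\tau^3/(6sr)$.

If $m_P'$ is Lipschitz near $a(P)$, then also $|\tau_Q-\tau|\le C\varepsilon$. The function $\log q$ is Lipschitz near $(\tau,0,s)$. So for small $r$,
$$\log\frac{\kappa_Q}{\kappa_P}\ge\log\frac r{r-\varepsilon}-C'\varepsilon\ge\Big(\frac1r-C'\Big)\varepsilon\ge0 .$$
Thus $\kappa=\kappa_P$, which is (1). ∎
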